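\documentclass{ws-mpla}
\usepackage{amssymb}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\Tr}{\mathrm{Tr}\,}
\begin{document}

\title{The exact amplitude of the de Broglie Gravitational Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We determine the amplitude of the de Broglie gravitational waves in nonlinear General Relativity. We prove that, among all regular cylindrical vacuum waves with a given strain on the axis, the Einstein--Rosen wave has the least energy inside every radius. This gives a sharp bound on the amplitude in terms of mass and volume, for any strength, profile and polarization. The bound is attained only by the exact version of the Feoli--Scarpetta wave, and for a thin source it is $\sqrt2$ times the value proposed by Feoli. We also find the sharp bound on the joint amplitude of the two polarizations, attained only by Chandrasekhar's waves, and the least total mass per unit length compatible with an observed signal.
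\end{abstract}

\ccode{PACS numbers: 04.30.-w, 04.20.Jb, 03.75.-b}

\section{Introduction}

If the wave that accompanies a particle is a real field, as de Broglie proposed,\cite{dB} its amplitude is a physical quantity and has to be derived from the field equations. In 1998 Feoli and Scarpetta\cite{FS} suggested that the field is gravity. In the rest frame of a particle of mass $m$, their solution of the linearized Einstein equations is
$$
h_{\mu\nu}=e_{\mu\nu}\,A\,J_0(r/\lambda)\cos(t/\lambda),\qquad e_{\mu\nu}=\mathrm{diag}(-1,-1,1,1),
\eqno(1)
$$
where $r=\sqrt{y^2+z^2}$, $\lambda=\hbar/mc$, and $t$ denotes $c$ times the time. A boost along $x$ turns the phase into the de Broglie phase $P_\mu x^\mu/\hbar$. The energy of this wave and its action on test particles have been studied, in the linear theory, in Refs.~\refcite{F02,FV,DBF}.

In 2009 Feoli\cite{F09} fixed $A$ by equating the averaged energy density of (1) on the axis to $mc^2/V$, where $V$ is the volume of the particle. He obtained
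$$
A_F=\frac{4\hbar}{c^2}\sqrt{\frac{2\pi G}{mV}}.
\eqno(2)
$$
This derivation needs $A\ll1$ and a source much thinner than $\lambda$, and it treats one profile and one polarization. It also applies on scales smaller than $\lambda$ a tensor that is meaningful only after an average over several wavelengths.

Two exact standing waves are relevant here. The linearly polarized one belongs to the Einstein--Rosen class,\cite{ER,St} and (1) is its linearization. The circularly polarized one was found by Chandrasekhar;\cite{Ch} see Ref.~\refcite{NS} for a recent study. For a general wave the two polarizations interact and are converted into each other.\cite{PSS} It is elementary that the second polarization contributes a nonnegative term to the energy density,\cite{Go} but this does not control the amplitude, because the second polarization is also a source for the first. To our knowledge, no sharp relation between amplitude and energy has been given for these general waves.

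In this paper we obtain such relations with no approximation. We first express the energy through the field on the axis (section 2). We then prove the main result: for a given strain on the axis, the Einstein--Rosen wave has the least energy, and this determines the exact form of (2) (section 3). The joint amplitude of the two polarizations obeys a different sharp law (section 4). Finally we apply the result to measurements made on the axis of a wave of finite total mass per unit length (section 5).

The tools of section 2 are known. The solution of the reduced Einstein equations by matrix factorization goes back to Ref.~\refcite{BM} and is reviewed in Ref.~\refcite{CC}. The matrix to be factorized is the field on the axis.\cite{KS} The conformal factor of the metric is a tau function,\cite{KN,MSW} and tau functions are limits of block Toeplitz determinants.\cite{CGL} We derive the formula that combines these facts because we need its exact normalization. The new results are the inequalities of sections 3--5 with their cases of equality, and the formula (27) on which section 4 rests.

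\section{The exact waves and their energy}

A cylindrical wave with two polarizations has the metric\cite{PSS}
$$
ds^2=e^{2(\gamma-\psi)}(dt^2-dr^2)-e^{2\psi}(dx+\omega\,d\varphi)^2-r^2e^{-2\psi}d\varphi^2 ,
\eqno(3)
$$
where $\psi,\omega,\gamma$ depend on $t$ and $r$. We call it \emph{regular} if these functions are smooth and even in $r$, with $\omega=\gamma=0$ on the axis. Thorne's C-energy\cite{Th} inside the radius $r$ is $c^4\gamma/4G$ per unit of $x$.

Put $f=e^{2\psi}$. In vacuum there is a twist potential $\chi$, with $\chi_t=f^2\omega_r/r$ and $\chi_r=f^2\omega_t/r$. In terms of
$$
M=\frac1f\left(\begin{array}{cc}1&\chi\\ \chi&\chi^2+f^2\end{array}\right),\qquad a=M^{-1}M_t,\qquad b=M^{-1}M_r ,
\eqno(4)
$$
the Einstein equations are
$$
(ra)_t=(rb)_r,\qquad \gamma_t=\frac r4\tr(ab),\qquad \gamma_r=\frac r8\tr(a^2+b^2).
\eqno(5)
$$
The Einstein--Rosen waves are those with $\omega=0$. For them $\psi$ obeys the linear wave equation and $\gamma_r=r(\psi_t^2+\psi_r^2)$. In particular
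$$
\begin{array}{l}
\psi=\psi_0+\frac12A\,J_0\cos(t/\lambda),\\[4pt]
\gamma=\frac18A^2\left[(r/\lambda)^2(J_0^2+J_1^2)-2(r/\lambda)J_0J_1\cos^2(t/\lambda)\right],
\end{array}
\eqno(6)
$$
with Bessel functions evaluated at $r/\lambda$, is an exact solution for every $A$. For $\psi_0=0$ it reduces to (1) at first order in $A$.

We need two classical facts. Let $\Phi$ be a smooth function on the circle $\zeta=e^{i\theta}$, whose values are positive definite Hermitian matrices of determinant one. We write $\Phi_j$ for its Fourier coefficients, $\langle\cdot\rangle$ for the mean over $\theta$, and $\tilde\Phi(\zeta)=\Phi(1/\zeta)$.

First,\cite{CG} there is a unique factorization
$$
\Phi=U^*MU,\qquad U=1+U_1\zeta+U_2\zeta^2+\cdots,
\eqno(7)
$$
where $M>0$ is independent of $\zeta$, and $U$ is holomorphic in the disc, and smooth and invertible up to its boundary. The factors depend smoothly on parameters. The mean value property of $\log|\det U|$ gives $\det M=1$.

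Second, let $T(\Phi)=(\Phi_{j-k})_{j,k\ge0}$ be the Toeplitz operator of $\Phi$, and let $T_n(\Phi)$ be its section with $j,k<n$. The Szeg\H{o}--Widom theorem\cite{W} states that
$$
E(\Phi)\equiv\lim_{n\to\infty}\det T_n(\Phi)=\det\left[T(\Phi)T(\Phi^{-1})\right].
\eqno(8)
$$

Now let $W(t)$ be any smooth matrix function of the form (4), and take
$$
\Phi(\theta)=W(t+r\cos\theta).
\eqno(9)
$$

\medskip
\emph{a) The factor $M$ in (7) solves the first equation (5), and $M(t,0)=W(t)$.}

The value on the axis is clear. Since $\Phi$ is real and even in $\theta$, uniqueness in (7) shows that $M$ and the $U_j$ are real. Since $r\to-r$ is equivalent to $\zeta\to-\zeta$, $M$ is even in $r$. For $r>0$ the operator $X=\partial_r-\zeta\partial_t+r^{-1}\zeta\partial_\zeta$ annihilates $t+r\cos\theta$. Hence $X\Phi=0$, that is
$$
M^{-1}U^{*-1}(XU^*)M+(b-\zeta a)+(XU)U^{-1}=0 .
\eqno(10)
$$
The first term contains only the powers $\zeta^j$ with $j\le0$, and the last only those with $j\ge1$. So they are equal to $-b$ and $\zeta a$. Taking the adjoint of the first relation, with $\bar X=\partial_r-\zeta^{-1}\partial_t-r^{-1}\zeta\partial_\zeta$, we find
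$$
(XU)U^{-1}=\zeta a,\qquad (\bar XU)U^{-1}=-b .
\eqno(11)
$$
The lowest powers of $\zeta$ give $(rU_1)_r=ra$ and $(U_1)_t=b$. Therefore $(ra)_t=(rb)_r$. Subtracting the two equations (11) at $\zeta=\pm1$, we also obtain
$$
\Omega(\pm1)=\frac r2\,(b\pm a),\qquad \Omega\equiv\zeta U_\zeta U^{-1}.
\eqno(12)
$$

\medskip
\emph{b) Every regular solution is obtained in this way.}

Let $v$ be the difference of two regular solutions $M$ in a triangle $|t-t_0|+r\le R$, with the same values on the axis. By (5), $v_{rr}+v_r/r-v_{tt}=O(|v|+|v_t|+|v_r|)$. Consider
$$
e(r)=\int_{|t-t_0|\le R-r}\left(|v|^2+|v_t|^2+|v_r|^2\right)dt .
$$
When we differentiate and integrate by parts, the boundary terms and the term $-2|v_r|^2/r$ are nonpositive, so $e'\le Ce$. As $e(0)=0$, we have $v=0$. Thus the regular waves are parametrized by two free functions, the values of $\psi$ and $\chi$ on the axis (the latter up to a constant).

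\medskip
\emph{c) The energy is a determinant.}

Let $\delta$ stand for $\partial_t$ or $\partial_r$. We follow Widom's method\cite{W} for the variation of (8). We have $T(uv)=T(u)T(v)$ if $u$ has no positive powers of $\zeta$ or $v$ has no negative powers. Since $\Phi=U^*MU=\tilde U^*M\tilde U$, it follows that
$$
T(\Phi)^{-1}=T(U^{-1})M^{-1}T(U^{*-1}),\qquad T(\Phi^{-1})^{-1}=T(\tilde U^*)M\,T(\tilde U).
$$
Therefore
$$
\begin{array}{rl}
\delta\log E&=\Tr\left[T(\Phi)^{-1}T(\delta\Phi)+T(\delta(\Phi^{-1}))T(\Phi^{-1})^{-1}\right]\\[4pt]
&=\Tr\left[T(U^{-1})T(U\Phi^{-1}\delta\Phi)-T(\Phi^{-1}\delta\Phi\,\tilde U^{-1})T(\tilde U)\right].
\end{array}
\eqno(13)
$$
In the last line we add and subtract $T(\Phi^{-1}\delta\Phi)$, and use $\Tr[T(uv)-T(u)T(v)]=\sum_{j\ge1}j\,\tr(u_jv_{-j})$. The two contributions are equal, because $\Phi$ and $\delta\Phi$ are even in $\theta$. We get
$$
\delta\log E=2\left\langle\tr\left(\Omega\,U\Phi^{-1}\delta\Phi\,U^{-1}\right)\right\rangle .
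\eqno(14)
$$

Put $\Lambda=U\Phi^{-1}\Phi_tU^{-1}$ and $\Omega^\dagger=M^{-1}\Omega^*M$. The matrix $M\Lambda$ is Hermitian, so $\tr(\Omega^\dagger\Lambda)$ is the complex conjugate of $\tr(\Omega\Lambda)$. From (9) we have $\Phi_r=\cos\theta\,\Phi_t$ and $\zeta\Phi_\zeta=ir\sin\theta\,\Phi_t$. By (7), the last relation reads $\Omega-\Omega^\dagger=ir\sin\theta\,\Lambda$. Multiplying it by $\Omega+\Omega^\dagger$ and taking the trace, we find
$$
\mathrm{Im}\,Z=r\sin\theta\;\mathrm{Re}\,\tr(\Omega\Lambda),\qquad Z\equiv\tr\Omega^2=\sum_{j\ge2}Z_j\zeta^j ,
\eqno(15)
$$
with real $Z_j$. For $j\ge2$, the mean of $\sin j\theta/\sin\theta$ is $1$ for odd $j$ and $0$ for even $j$. For $\cos\theta\sin j\theta/\sin\theta$ the two values are exchanged. Since $\log E$ is real, (14), (15) and (12) give
$$
\begin{array}{l}
\partial_t\log E=[Z(1)-Z(-1)]/r=r\,\tr(ab),\\[4pt]
\partial_r\log E=[Z(1)+Z(-1)]/r=\frac12r\,\tr(a^2+b^2).
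\end{array}
\eqno(16)
$$
On the axis $E=1$. Comparing with (5), we conclude that every regular wave satisfies
$$
e^{4\gamma(t,r)}=\lim_{n\to\infty}\det T_n\left(W(t+r\cos\theta)\right),\qquad W(t)=M(t,0).
\eqno(17)
$$

\section{Determination of the amplitude}

Consider two free particles on the axis, whose $x$ coordinates differ by $L$. The length of the segment of the axis between them is $\ell=Le^{\psi(t,0)}$. We call
$$
s(t)=2\psi(t,0)=2\log(\ell/L)
$$
the \emph{strain}. For the wave (1) it is $A\cos(t/\lambda)$. Given any regular wave, let $\gamma_{ER}$ be the function $\gamma$ of the Einstein--Rosen wave that has the same strain. Its matrix on the axis is $\mathrm{diag}(1/f,f)$.

Fix $(t,r)$ and regard $f$ and $\chi$ as functions of $\theta$, evaluated on the axis at the time $t+r\cos\theta$. The matrix $T_n(\Phi)$ acts on pairs $(q,p)$ of polynomials in $\zeta$ of degree less than $n$. By (4), its quadratic form is
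$$
\left\langle|q+\chi p|^2/f\right\rangle+\left\langle f|p|^2\right\rangle .
\eqno(18)
$$
Its block in $q$ is $T_n(1/f)$. The Schur complement of this block is obtained by minimizing (18) over $q$. It equals $T_n(f)+S_n$, where
$$
(p,S_np)=\min_q\left\langle|q+\chi p|^2/f\right\rangle\ge0 .
$$
The determinant of $1+T_n(f)^{-1/2}S_nT_n(f)^{-1/2}$ is at least its largest eigenvalue. We estimate that eigenvalue with the trial polynomial $p=1$ and find
$$
\det T_n(\Phi)\ \ge\ \det T_n(1/f)\,\det T_n(f)\left[1+\frac{(1,S_n1)}{\langle f\rangle}\right].
\eqno(19)
$$

Let $f_*$ be the maximum of $f$, and let $\sigma^2=\langle\chi^2\rangle-\langle\chi\rangle^2$. No polynomial $q$ can cancel the negative powers of $\zeta$ in $\chi$. Since $\chi$ is real, this gives
$$
(1,S_n1)\ge\frac1{f_*}\sum_{j<0}|\chi_j|^2=\frac{\sigma^2}{2f_*}
$$
for every $n$. By (17), the left side of (19) tends to $e^{4\gamma}$, and the product of the two scalar determinants tends to $e^{4\gamma_{ER}}$. We have proved that \emph{every regular wave satisfies, at every time and radius,}
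$$
\gamma(t,r)\ \ge\ \gamma_{ER}(t,r)+\frac14\log\left(1+\frac{\sigma^2}{2f_*^2}\right).
\eqno(20)
$$
\emph{In particular $\gamma\ge\gamma_{ER}$, with equality if and only if $\chi$ is constant on the interval $[t-r,t+r]$ of the axis.} In that case, by b), $\omega$ vanishes in the whole triangle based on this interval. Thus the conversion between polarizations, however strong, can never lower the energy needed to produce a given strain.

We now call \emph{exact de Broglie wave} any regular solution (3) that is periodic in $t$, with proper period $2\pi\lambda/c$ on the axis. We must still fix the scale of $x$, since a change of this scale rescales $t$ and $r$ and shifts $\psi$ by a constant. If $\tau$ is the proper time on the axis, then $dt=(\ell/L)\,c\,d\tau$. We require $L$ to be the average of $\ell$ over a period of $\tau$. The period in $t$ is then $2\pi\lambda$, and
$$
s(t)=s_0+\sum_{n\ge1}A_n\cos(nt/\lambda+\delta_n),\qquad A_n\ge0 .
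\eqno(21)
$$
The \emph{amplitude} $A=A_1$ is the component at the de Broglie frequency. It coincides with the constant $A$ in (1) and (6). The cylinder $r=R$ of length $L$ has lateral area exactly $2\pi RL$, and we put $V=\pi R^2L$ and $\rho=R/\lambda$.

The Einstein--Rosen wave with strain (21) has
$$
\psi=\frac{s_0}{2}+\frac12\sum_nA_nJ_0(nr/\lambda)\cos(nt/\lambda+\delta_n).
$$
We denote the average over a period of $t$ by a bar. Averaging $\gamma_r=r(\psi_t^2+\psi_r^2)$ and integrating, we get $8\bar\gamma_{ER}(R)=\sum_nA_n^2F(n\rho)$, where
$$
F(\rho)=\int_0^\rho u\,[J_0^2(u)+J_1^2(u)]\,du=\rho^2(J_0^2+J_1^2)-\rho J_0J_1 .
\eqno(22)
$$
So (20) gives, for every exact de Broglie wave,
$$
A^2F(\rho)+\sum_{n\ge2}A_n^2F(n\rho)+2\,\overline{\log\left(1+\frac{\sigma^2}{2f_*^2}\right)}\ \le\ 8\bar\gamma(R).
\eqno(23)
$$

The physical hypothesis of Ref.~\refcite{F09} is that the energy of the wave in the volume $V$ is the rest energy of the particle. We impose it with the C-energy:
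$$
\frac{c^4L}{4G}\,\bar\gamma(R)=mc^2 .
\eqno(24)
$$
The second and third terms in (23) are nonnegative. They both vanish only if there are no higher harmonics and $\chi$ is constant, that is, only for the wave (6), which gives equality. Inserting $L=V/\pi\rho^2\lambda^2$ and $\lambda=\hbar/mc$, we reach the main result.

\emph{For all $m$, $R$ and $L$, every exact de Broglie wave that satisfies (24) has}
$$
A\ \le\ \frac{4\hbar}{c^2}\sqrt{\frac{2\pi G}{mV}}\;\frac{\rho}{\sqrt{F(\rho)}} .
\eqno(25)
$$
\emph{Equality holds if and only if the wave is (6), up to a translation of time.} The chosen scale of $x$ fixes $\psi_0=\log I_0(A/2)$, where $I_0$ is the modified Bessel function. Inequality (23) also shows that, when $A$ is close to the bound, both the higher harmonics and the third term are small.

For a thin source $F\simeq\rho^2/2$, and the amplitude of (6) is $\sqrt2\,A_F$. For a thick source $F\simeq2\rho/\pi$, and it is $\sqrt{\pi\rho/2}\,A_F$. The factor $\sqrt2$ has a simple origin. The mean density of C-energy of (6) is
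$$
\frac{c^4A^2}{32\pi G\lambda^2}\,\frac{J_0^2+J_1^2}{2},
$$
while the averaged tensor of Ref.~\refcite{F09} has $J_0^2$ in place of the last fraction. The two agree after an average over many wavelengths, but they differ by a factor two on the axis.

The use of a Fourier component in the definition of $A$ is necessary. Take $\omega=0$, $\delta_n=0$, and $A_n=1/(n\sqrt{\log N})$ for $n\le N$, with no further harmonics. As $N\to\infty$ the energy stays bounded, while the total oscillation of the strain diverges.

\section{The amplitude of both polarizations}

The amplitude $A$ refers to the strain alone. To measure both polarizations, we assume in this section that $\chi_t$ has zero mean on the axis, so that $W$ is periodic. We define the \emph{joint amplitude} $B\ge0$ by
$$
\cosh^2B=\det\overline W .
\eqno(26)
$$
The right side is the double average of $\frac12\tr[W(t)W(t')^{-1}]$. This trace expression is the hyperbolic cosine of the distance between the two values of $\chi+if$ in the Poincar\'e half plane, so it is at least one. For weak waves, $B^2$ is the sum of the variances of $s$ and $\chi/f$.

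We compare $B$ with the growth of $\gamma$ per wavelength far from the axis. With $W_\lambda(\theta)=W(\lambda\theta)$, we first show that
$$
\Gamma\equiv\lim_{r\to\infty}\frac{2\pi\lambda}{r}\,\gamma(t,r)=\log E(W_\lambda).
\eqno(27)
$$

Let $\Phi$ be as in (7), let $P$ be the projection of $L^2$ on the nonnegative powers of $\zeta$, and put $K=[P,\Phi][P,\Phi^{-1}]$. On the range of $P$ we have $1+K=T(\Phi)T(\Phi^{-1})$. On its complement, $1+K$ is equivalent to the same operator for $\tilde\Phi$. Reversing the order of the blocks of $T_n$ shows that $E(\tilde\Phi)=E(\Phi)$. Hence
$$
2\log E(\Phi)=\Tr\log(1+K).
\eqno(28)
$$
Since $T(\Phi^{-1})\ge T(\Phi)^{-1}$, the operator $K$ is similar to a nonnegative trace class operator, whose norm is at most $\kappa=\max|\Phi|\,\max|\Phi^{-1}|$.

We take $\Phi=W(t+rg(\theta))$ in two cases: $g=\cos\theta$, and $g=\theta$ with $r/\lambda$ an integer. In both, $\kappa$ is bounded independently of $r$. The kernel of $[P,\Phi^{\pm1}]$ is
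$$
\frac{\Phi^{\pm1}(\theta')-\Phi^{\pm1}(\theta)}{2\pi\,(1-e^{i(\theta-\theta')})},
\eqno(29)
$$
and $\Tr K^p$ is the integral over $\theta_1,\dots,\theta_{2p}$ of the trace of a cyclic product of $2p$ such kernels. Put $\theta_j=\theta+u_j/r$, with $u_1=u_{2p+1}=0$. Then $r^{-1}\Tr K^p$ is the integral over $\theta,u_2,\dots,u_{2p}$ of the same product, with each kernel divided by $r$.

Each of these factors is bounded by $C/(1+|u_{j+1}-u_j|)$, where distances are measured on a circle of length $2\pi r$. The function $1/(1+|u|)$ belongs to $L^{2p/(2p-1)}$. By Young's convolution inequality, the region where some distance exceeds $D$ gives a contribution that tends to zero as $D\to\infty$, uniformly in $r$. In the remaining region each factor differs by $O(1/r)$ from
$$
\frac{W^{\pm1}(w+g'(\theta)u_{j+1})-W^{\pm1}(w+g'(\theta)u_j)}{2\pi i\,(u_{j+1}-u_j)},\qquad w=t+rg(\theta).
$$

After integration over the $u_j$ in this region, we have a continuous function of $\theta$ and $w$ that is periodic in $w$. Since $g'$ vanishes at most at isolated points, the Riemann--Lebesgue lemma lets us replace it by its mean over $w$ as $r\to\infty$. We then let $D\to\infty$ and change variables from $u_j$ to $g'(\theta)u_j$, which produces a factor $|g'(\theta)|$. The result is
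$$
\lim_{r\to\infty}\frac1r\,\Tr K^p=\nu_p\int_0^{2\pi}|g'(\theta)|\,d\theta ,
\eqno(30)
$$
where $\nu_p$ depends only on $W$ and $p$.

For every $\varepsilon>0$, a polynomial without constant term approximates $\log(1+z)$ on $[0,\kappa]$ with error at most $\varepsilon z$. The corresponding error in (28) is at most $\varepsilon\,\Tr K\le C\varepsilon r$. So (30) implies that $r^{-1}\log E(\Phi)$ tends to $\nu\int|g'|\,d\theta$, with the same $\nu$ in both cases.

For $g=\theta$, $t=0$ and $r=n\lambda$, the operators $T(\Phi^{\pm1})$ split into $n$ copies of $T(W_\lambda^{\pm1})$. Hence $\log E(\Phi)=n\log E(W_\lambda)$, and $2\pi\lambda\nu=\log E(W_\lambda)$. For $g=\cos\theta$, equation (17) gives $4\gamma/r\to4\nu$. This proves (27).

We now use the classical monotonicity of Toeplitz determinants, in its matrix form.\cite{DPS} Let $D_n=\det T_n(W_\lambda)$, so that $D_1=\cosh^2B$. By Schur complements, $D_{n+1}/D_n=\det\Sigma_n$, where
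$$
v^*\Sigma_nv=\min\left\{\langle Y^*W_\lambda Y\rangle:\ Y\ \mbox{a vector polynomial},\ \deg Y\le n,\ Y(0)=v\right\}.
\eqno(31)
$$
Factorize $W_\lambda=U^*M_0U$ as in (7). Since $UY$ is holomorphic and equals $v$ at the origin, $\langle Y^*W_\lambda Y\rangle\ge v^*M_0v$, with equality only for $Y=U^{-1}v$. So $\Sigma_n\ge M_0$ and $\det\Sigma_n\ge1$. Therefore $E(W_\lambda)\ge D_1$.

Equality holds if and only if $\Sigma_n=M_0$ for all $n\ge1$, that is, if and only if $U^{-1}$ has degree at most one. The identities
$$
W_\lambda^{-1}=U^{-1}M_0^{-1}U^{*-1},\qquad U^{-1}=W_\lambda^{-1}U^*M_0
$$
show that this happens exactly when $W_\lambda^{-1}$ has no harmonics beyond the first. The same then holds for $W_\lambda$, which is the adjugate of $W_\lambda^{-1}$.

To list these cases, we apply a constant transformation $W\to Q^TWQ$ with $Q\in SL(2,\mathbb R)$, which changes neither $\gamma$ nor $B$, so that $\overline W$ becomes $\cosh B$ times the identity. The first harmonic of the equation $\det W=1$ says that $W-\overline W$ is traceless. The equation then says that $W-\overline W$ moves on a circle. After a translation of time,
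$$
W=\cosh B\left(\begin{array}{cc}1&0\\0&1\end{array}\right)+\sinh B\left(\begin{array}{cc}\cos(t/\lambda)&\pm\sin(t/\lambda)\\ \pm\sin(t/\lambda)&-\cos(t/\lambda)\end{array}\right).
\eqno(32)
$$
These are the axis values of Chandrasekhar's circularly polarized wave,\cite{Ch} in which $\chi+if$ rotates uniformly about a point of the half plane. By b), they determine that wave.

We conclude that \emph{every exact de Broglie wave with periodic $W$ satisfies}
$$
\cosh B\le e^{\Gamma/2},
\eqno(33)
$$
\emph{with equality if and only if it is Chandrasekhar's wave, up to the transformations just used.} For that wave $B$ is exactly half the total oscillation of the strain. The value $\Gamma=2\log\cosh B$ can also be obtained from the connection formulae of the third Painlev\'e equation;\cite{IN} what (33) adds is that no other wave has a smaller one.

The two laws differ in strong fields. The extremal wave for (25) has $A=\sqrt{2\Gamma}$. The extremal wave for (33) has $B\simeq\sqrt\Gamma$ for small $\Gamma$, but $B\simeq\Gamma/2$ for large $\Gamma$.

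\section{Experimental test: a ``twist angle'' and the least mass}

All the quantities on the right side of (20) can in principle be measured on the axis. The strain and the time $t$ follow from the distance between the two particles of section 3. To measure $\chi$, give each particle a gyroscope orthogonal to the axis.

The surfaces of constant $x$ and $\varphi$ are totally geodesic, being fixed by a reflection of both coordinates. So each gyroscope keeps a constant $\varphi$. Near the axis $\omega\simeq\omega_2r^2$ and $\chi_t=2f^2\omega_2$. On an orthonormal transverse frame, the covariant derivative of the Killing vector $\partial_x$ is the generator of rotations multiplied by $f^2\omega_2$, up to orientation. Parallel transport along the axis, from one particle to the other, therefore turns a direction with respect to the gyroscopes by the angle
$$
\alpha(t)=\pm\frac L2\,\chi_t(t,0).
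\eqno(34)
$$
The wave (6) is recognized by a harmonic strain together with $\alpha=0$. By (20), any nonzero twist angle signals a strictly larger energy for the same strain.

We can also dispense with periodicity, with the volume $V$ and with the hypothesis (24). Suppose that $\gamma(0,r)$ has a finite limit $\gamma_\infty$ as $r\to\infty$. The total mass per unit length, given by the deficit angle,\cite{AV} is then $\mu=(c^2/4G)(1-e^{-\gamma_\infty})$.

Assume that $N$ cycles are observed, namely that $s=s_0+A\cos(t/\lambda)$ for $|t|\le N\pi\lambda$. We assume nothing about the twist angle or about the signal at other times. Since $\gamma_r\ge0$, equations (20) and (6) give
$$
\gamma_\infty\ge\gamma(0,N\pi\lambda)\ge\frac{A^2}8H(N\pi),\qquad H(\rho)=\rho^2(J_0^2+J_1^2)-2\rho J_0J_1 .
$$
Hence \emph{every regular wave that produces this signal has}
$$
\mu\ \ge\ \frac{c^2}{4G}\left[1-e^{-A^2H(N\pi)/8}\right],
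\eqno(35)
$$
\emph{and the right side is the exact infimum.} To approach it, take the data of (6) at $t=0$ for $r\le N\pi\lambda$, where $\psi_t=0$. Continue $\psi$ smoothly to a constant in a thin shell, with $\psi_r$ bounded. The shell adds arbitrarily little to $\gamma_\infty$, and by causality it does not affect the signal.

For one cycle $H(\pi)\simeq2.26$, and for many cycles $H(N\pi)\simeq2N$. If the whole wave carries one electron mass per length $\lambda$, then $G\mu/c^2\simeq1.75\times10^{-45}$, and even a single cycle has $A\lesssim1.6\times10^{-22}$. The amplitude $4.9\times10^{-8}$ estimated in Ref.~\refcite{F09} for an electron of radius $10^{-22}\,$m requires instead $\mu>2\times10^{11}\,$kg/m. This is about $10^{29}$ electron masses per length $\lambda$. Such a wave would carry almost all its energy outside the particle, and no choice of polarization or nonlinear effect within the class (3) avoids this conclusion.

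\section{Conclusions}

The amplitude (2) had been derived for one weak, linearly polarized wave with a thin source. We have replaced it with a sharp bound valid for all regular periodic cylindrical vacuum waves. The wave proposed by Feoli and Scarpetta is singled out by this bound: its exact version is the only one with the largest amplitude for a given energy in a given cylinder. For a moving particle it is the boost along $x$ of the metric (3) with $\omega=0$, $\gamma$ as in (6), and
$$
\psi=\log I_0\!\left(\frac A2\right)+\frac A2\,J_0\!\left(\frac{mcr}{\hbar}\right)\cos\frac{P_\mu x^\mu}{\hbar},\qquad
A=\frac{4\hbar}{c^2}\sqrt{\frac{2\pi G}{mV}\,\frac{\rho^2}{F(\rho)}} .
\eqno(36)
$$
When both polarizations are counted, the extremal wave is Chandrasekhar's and the law is (33).

Our results assume vacuum and cylindrical symmetry. The identification (24) of the energy with the mass of a particle remains a hypothesis of the model, and the size of the particle remains an input. The inequalities (20), (23), (33) and (35) depend on neither, and follow from the Einstein equations alone.

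\end{document}
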